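# Maximal non-structure in $\lambda^{++}$ from two instances of WGCH

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

We count the models of cardinality $\lambda^{++}$ of a good $\lambda$-frame whose uniqueness triples are not dense. Assuming $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$ and categoricity in $\lambda$, Shelah [Sh838, 4.32] proved that there are at least $\mu_{\rm unif}(\lambda^{++},2^{\lambda^+})$ of them. This covering number is known to equal $2^{\lambda^{++}}$ when $\lambda\ge\beth_\omega$, but whether it always does is open (see [Sh88r, 0.5], [JS2, 4.5]). Here we avoid it and obtain the maximal number.

**0.1 Theorem.** $\dot I(\lambda^{++},K^{\mathfrak s})=2^{\lambda^{++}}$, even counting only models that are $\lambda^+$-saturated above $\lambda$, when:

- (a) $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$;
- (b) $\mathfrak s$ is a good $\lambda$-frame in which the uniqueness triples are not dense;
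- (c) if $\lambda=\aleph_0$, then $2^{\aleph_0}<\aleph_{\omega_1}$ or the non-stationary ideal on $\omega_1$ is not $\aleph_2$-saturated.

So for uncountable $\lambda$ we get the optimal bound with no further hypothesis. For $\lambda=\aleph_0$ we have not been able to remove clause (c), which is used only in §2. We do not treat the almost good frames which [Sh838] also allows.

The bound $\mu_{\rm unif}$ appears in [Sh600, §5] and [JS1] as well, there assuming that the weak diamond ideal on $\lambda^+$ is not saturated. Brodsky and Jarden [BJ] derive density from $\diamondsuit_{\lambda^+}$ together with amalgamation and stability in $\lambda^+$. Frames as in clause (b) exist by Boney and Vasey [BV].

Our model theory follows the outline of [Sh838, §§6–8]. The lifting of towers, the resulting weak non-forking relation, and the division according to delayed uniqueness are Shelah's. The dichotomy in §6 is modelled on his proof that failure of amalgamation gives many models ([Sh88r, 3.8]; compare [Sh838, 9.7]).

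The new ingredient is *portability*. While building a model we promise that a certain extension will never be embedded into it. If that model is isomorphic to another one under construction, we copy the promise into the second construction. This allows us to use a single two-valued colouring, instead of one colouring for each isomorphism type.

**Reading plans.** The non-structure theorem is stated in §1 and proved in §6, and these two sections can be read alone. A model theorist may take that theorem on trust and read §§1–5.

**0.2 Notation.** Let $\kappa=\lambda^+$. Good frames are as in [Sh600, 2.1]. We write $\le$ for the order of the class, and all embeddings are $\le$-embeddings. A model is *small* if it is in $K_\lambda$, and *big* if it is in $K_\kappa$ and saturated above $\lambda$.

A *triple* $(A,B,b)$ consists of small $A\le B$ and $b\in B$ of basic type over $A$. Let $(A,B,b)\le(A',B',b)$ mean that $A\le A'$, $B\le B'$ and $\mathbf{tp}(b,A',B')$ does not fork over $A$. Density refers to this order.

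Amalgams $E^0,E^1$ of $B,C$ over $A$ are *equivalent* if $\mathbf{tp}(B,C,E^0)=\mathbf{tp}(B,C,E^1)$, for a fixed enumeration of $B$. We call $(A,B,b)$ a *uniqueness triple* if, for each small $C\ge A$, all amalgams in which the type of $b$ over $C$ does not fork over $A$ are equivalent.

**0.3 Hypothesis.** $\mathfrak s$ is a good $\lambda$-frame, categorical in $\lambda$.

This loses nothing, since we can restrict $\mathfrak s$ to the copies of its superlimit model. Every triple extends to a triple of superlimit models, and every amalgam as above extends to an amalgam of such models. Hence clause (b) of 0.1 is preserved.

**0.4 Fact.**

1. Each small $A$ has a brimmed extension. It is universal over $A$ and unique up to isomorphism over $A$ [Sh600, §4].
2. If $A\le A'$ are small and $p\in\mathscr S^{\rm bs}(A')$ does not fork over $A$, then some isomorphism $A'\to A$ maps $p$ to $p{\restriction}A$ [Sh705, 1.21].
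3. Let $\langle A_\xi:\xi\le\ell\rangle$ be a continuous chain of small models, with $\ell<\kappa$ a positive multiple of $\lambda$. Suppose that for each $\xi<\ell$ and basic $p$ over $A_\xi$, there are $\lambda$ many $\zeta\in[\xi,\ell)$ such that $A_{\zeta+1}$ realizes the non-forking extension of $p$ to $A_\zeta$. Then $A_\ell$ is brimmed over $A_0$ [Sh600, 4.3].
4. Consequently, $M\in K_\kappa$ is big if it realizes all basic types over each member of some filtration. Isomorphisms between small submodels of big models extend to isomorphisms of the big models.

**0.5 Fact** ([DS]; [Sh:f, Appendix, §1]; [Sh838, 0.5]). Assume $\partial=\theta^+$ and $2^\theta<2^\partial$. A *colouring* is a function $c:{}^{\partial>}H(\partial)\to2$. Say that $\rho\in{}^\partial2$ *evades $c$ on $S$* if $\{i\in S:c(s{\restriction}i)\ne\rho(i)\}$ is stationary for every $s:\partial\to H(\partial)$.

1. If $\mu^\theta<2^\partial$, then any $\mu$ colourings are evaded on $\partial$ by a single $\rho$.
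2. $\partial$ can be partitioned into $\partial$ sets, on each of which every colouring can be evaded.

**0.6 Observation.** Clauses (a) and (c) of 0.1 imply:

$(*)$ either $2^\kappa=\kappa^+$, or there are $\kappa^+$ stationary subsets of $\kappa$ with pairwise non-stationary intersections.

*Proof.* For $\kappa\ge\aleph_2$ the second alternative holds by [GS]. For $\kappa=\aleph_1$ it holds whenever $2^{\aleph_0}<\aleph_{\omega_1}$ and $2^{\aleph_0}+\aleph_2<2^{\aleph_1}$, by [JP, Theorem 1]. $\square$

**0.7 Convention.** "Almost all $i$" means a club of $i<\kappa$. A *germ* is a $\kappa$-sequence modulo the club filter, written $\mathbf A=\langle A_i:i<\kappa\rangle$. A statement about germs means the corresponding statement for almost all $i$. For $M\in K_\kappa$, the germ of its filtrations is $\mathbf M=\langle M_i:i<\kappa\rangle$.

For $\delta<\kappa^+$, fix a filtration $\langle u^\delta_i:i<\kappa\rangle$ of $\delta$ by sets of size at most $\lambda$. The union of an increasing sequence $\langle\mathbf A^\beta:\beta<\delta\rangle$ is the germ $i\mapsto\bigcup_{\beta\in u^\delta_i}A^\beta_i$. If the sequence is continuous then, by diagonal intersection, $\langle A_i^\beta:\beta\in u^\delta_i\rangle$ is a continuous chain for almost all $i$, and its successor steps have the form $(A_i^\beta,A_i^{\beta+1})$. So facts about chains of small models apply to chains of germs of length $<\kappa^+$.

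## §1 Construction frameworks and portable coding

**1.1 Definition.** A *construction framework* is a non-empty quasi-order $\mathbb P$, with a big model $M_p$ for each $p\in\mathbb P$, such that:

- (a) $p\le q$ implies $M_p\le M_q$;
- (b) each $p$ has an extension with a strictly larger model;
- (c) each increasing continuous sequence of limit length $<\kappa^+$ has a designated upper bound, its *limit*, whose model is the union of the earlier models.

Here a sequence is continuous if each term with limit index is the limit of the preceding terms.

A *branch* is an increasing continuous sequence $x=\langle x_\alpha:\alpha<\kappa^+\rangle$ whose models are not eventually constant. The union $M_x$ of these models has cardinality $\kappa^+$ and is $\kappa$-saturated above $\lambda$.

**1.2 Definition.**

1. Let $M\le N$ be in $K_\kappa$ and let $f:M\to M_q$ be an embedding. Then $q$ *realizes* $(N,f)$ if $f$ extends to an embedding of $N$ into $M_q$. It *omits* $(N,f)$ if no $r\ge q$ realizes it.
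2. A *coding at $p$* is a triple $(p^0,p^1,N)$ such that $p\le p^0,p^1$ and $M_p\le N\in K_\kappa$, the pair $(N,\mathrm{id}_{M_p})$ is realized by $p^1$, and it is omitted by $p^0$.
3. The coding is *portable* if the following holds. Suppose that $x,y$ are branches, $p^0$ is below a member of $y$, and $f:M_y\to M_x$ is an isomorphism. If $q$ is a member of $x$ and $f[M_p]\le M_q$, then some $r\ge q$ omits $(N,f{\restriction}M_p)$.

**1.3 Theorem.** The models $M_x$ have $2^{\kappa^+}$ isomorphism types when:

- (a) $2^\kappa<2^{\kappa^+}$;
- (b) there is a coding at each $p\in\mathbb P$;
- (c) these codings are portable, or $2^\kappa=\kappa^+$.

*Proof.* See §6.

## §2 Density of dominated triples

**2.1 Definition.**

1. A *tower* $\bar C$ consists of a continuous chain $\langle C_\xi:\xi\le\ell\rangle$ of small models, $0<\ell<\kappa$, and elements $a_\xi$ ($\xi\in w\subseteq\ell$) such that $(C_\xi,C_{\xi+1},a_\xi)$ is a triple. Steps outside $w$ are *blank*. The *base* is $C_0$ and the *top* is $C_\ell$.
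2. $\bar C\le\bar D$ means that the towers have the same $\ell$, $w$ and $a_\xi$, that $C_\xi\le D_\xi$ for all $\xi$, and that $\mathbf{tp}(a_\xi,D_\xi,D_{\xi+1})$ does not fork over $C_\xi$ for $\xi\in w$. We write $\bar C\preceq\bar D$ if $\bar C$ is $\le$ an initial segment of $\bar D$.
3. Inside a big model, $B$ *respects* $\bar C$ if some $\bar D\ge\bar C$ has base $B$.
4. For small $A\le B,C$ inside a big model, $B\perp_AC$ means: for every tower $\bar C$ with base $A$ whose top includes $C$, some conjugate of $B$ over $C$ respects $\bar C$.
5. A triple $(A,B,b)$ is *dominated* if $B\perp_AC$ whenever the type of $b$ over $C$ does not fork over $A$.

By 0.4(4) these notions do not depend on the ambient big model, so we use them inside any model.

**2.2 Observation.**

1. The union of a $\preceq$-increasing sequence of towers of length $<\kappa$ is a $\preceq$-upper bound.
2. If $B$ respects $\bar D\succeq\bar C$ and $C_0\le B'\le B$, then $B'$ respects $\bar C$.
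3. Let $\bar C,\bar E$ have the same base. After replacing $\bar E$ by a copy over that base, there are $\bar C'\ge\bar C$ based on the top of $\bar E$, and $\bar E'\ge\bar E$ based on the top of $\bar C$, with a common top. All of them can be placed in any big model containing $\bar C$.

*Proof.* Part (1) is continuity of non-forking. For (2), truncate the witnessing tower and replace its base by $B'$. For (3), fill in a rectangle by induction, using the non-forking amalgamation axiom at successor steps and continuity at limits, as in [Sh838, 1.5(5)]. $\square$

**2.3 Theorem.** Assume $2^\kappa<2^{\kappa^+}$ and $(*)$. If the dominated triples are not dense, then the conclusion of 0.1 holds.

*Proof.* Fix a triple $t_*$ with no dominated triple above it. Call a tower *rich* if every basic type over its base has its non-forking extension to $C_\xi$ realized by $a_\xi$, for some $\xi$. Inside a big model every tower has a rich end-extension.

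If $2^\kappa>\kappa^+$, fix stationary sets $S_d$ $(d<\kappa^+)$ as in $(*)$. Let $S[c,c')$ be the diagonal union of the $S_d$ with $c\le d<c'$.

**Stage A: the framework.** A member of $\mathbb P$ is $p=(M,\langle\bar C_i:i<\kappa\rangle,c)$, where $M$ is big, $\bar C_i$ is a rich tower in $M$ with base $M_i$ for almost all $i$, and $c<\kappa^+$. If $2^\kappa=\kappa^+$ we require $c=0$ and put $S[0,0)=\emptyset$.

Let $p\le q$ mean that $M_p\le M_q$, $c_p\le c_q$, and
$$\bar C^p_i\preceq\bar C^q_i\quad\text{for almost all }i\notin S[c_p,c_q).$$

Given an increasing sequence $\langle p_\gamma:\gamma<\delta\rangle$, let $M$ be the union of the models and $c=\sup c_{p_\gamma}$. Almost every $i$ belongs to at most one $S_d$ with $d\in u_i^c$. Hence a tail of $\langle\bar C_i^{p_\gamma}:\gamma\in u^\delta_i\rangle$ is $\preceq$-increasing. Let $\bar C_i$ be the union of this tail.

The base of $\bar C_i$ is $M_i$. A basic type over $M_i$ does not fork over the base of some member of the tail, so $\bar C_i$ is rich. Thus $M$ is big by 0.4(4), and we have defined the limit.

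**Stage B: the coding.** Given $p$ as above, we build an increasing continuous sequence of triples $(M_{k(i)},N_i,b)$, $i<\kappa$. The function $k$ is increasing and continuous, and the first triple is a copy of $t_*$. Formally we build increasing embeddings $M_{k(i)}\to N_i$. We write them as inclusions and rename at the end.

Suppose $k(i)=i$ and $\bar C_i$ is defined. The current triple is not dominated. So, using the extension axiom, there are a tower $\bar E_i$ with base $M_i$ and an amalgam $F$ of $N_i$ with the top of $\bar E_i$ such that:

- the type of $b$ over this top does not fork over $M_i$;
- $N_i$ does not respect $\bar E_i$.

By 2.2(3), place $\bar E_i$ in $M$, together with $\bar C'_i\ge\bar C_i$ based on the top of $\bar E_i$, and $\bar E_i'\ge\bar E_i$ based on the top of $\bar C_i$.

Apply 2.2(3) again, to $\bar C_i'$ and the one-step tower $(\mathrm{top}\,\bar E_i,F,b)$. We get $\bar D_i\ge\bar C'_i$ with base $F$, such that the type of $b$ over the top of $\bar C'_i$ does not fork over $M_i$. Choose the next triple so that $M_{k(i+1)}$ includes the top of $\bar C'_i$, and $N_{i+1}$ includes $\bar D_i$ and is universal over $N_i$. For other $i$ we ask only for universality.

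Then $N=\bigcup_iN_i$ is a big proper extension of $M$. For almost all $i$, the model $N_i$ respects $\bar C_i$ but not $\bar E_i$. End-extending the witnesses to rich towers gives $p^1\ge p$ with model $N$. This also verifies 1.1(b). Let
$$p^0=(M,\langle\bar C_i{}^\frown\bar E'_i:i<\kappa\rangle,c).$$
We claim:

$\odot$ If $Z\ge M$ is big and, for stationarily many $i$, $Z_i$ is the base of a tower $\succeq\bar C_i{}^\frown\bar E'_i$ in $Z$, then $N$ does not embed into $Z$ over $M$.

[Why? For such $i$, the upper part of that tower shows that $Z_i$ respects $\bar E_i$. An embedding over $M$ fixes $\bar E_i$ and maps $N_i$ into $Z_i$ for almost all $i$. This contradicts 2.2(2).]

The complement of $S[c,c')$ is always stationary. So $p^0$ omits $(N,\mathrm{id}_M)$.

**Stage C: portability.** Assume $2^\kappa>\kappa^+$, and let $x,y,f,q$ be as in 1.2(3). Choose $\delta$ with $x_\delta\ge q$, $y_\delta\ge p^0$ and $f[M_{y_\delta}]=M_{x_\delta}$. Choose $d\ge c_{x_\delta},c_{y_\delta}$.

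Define $r$ with model $M_{x_\delta}$ and last coordinate $d+1$. Its $i$-th tower is $f(\bar C_i^{y_\delta})$ for $i\in S_d$, and $\bar C_i^{x_\delta}$ otherwise. Then $r\ge x_\delta$. For every $r'\ge r$ and almost all $i\in S_d$,
$$\bar C_i^{r'}\succeq f(\bar C_i^{y_\delta})\succeq f(\bar C_i{}^\frown\bar E_i').$$
By $\odot$, $r$ omits $(N,f{\restriction}M)$. Now apply 1.3. $\square$

## §3 Free amalgamation

**3.1 Hypothesis** (for §3 and §4). The dominated triples are dense.

Call an amalgam of $B,C$ over $A$ *free* if $B\perp_AC$ holds in it. The next claim is a version of [Sh838, §7].

**3.2 Claim.**

1. If $B\perp_AC$, $A\le B'\le B$ and $A\le C'\le C$, then $B'\perp_AC'$.
2. If $B\perp_AC$ and $a\in C$ has basic type over $A$, then its type over $B$ does not fork over $A$.
3. Let $\langle B_\zeta:\zeta\le\delta\rangle$ and $\langle C_\zeta:\zeta\le\delta\rangle$ be continuous chains of small models. If $B_\zeta\le C_\zeta$ and $B_{\zeta+1}\perp_{B_\zeta}C_\zeta$ for all $\zeta<\delta$, then $B_\delta\perp_{B_0}C_0$.
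4. $\perp$ is symmetric, and any small $B,C\ge A$ have a free amalgam over $A$.
5. If $B\perp_AC$, then $B\cap C=A$.

*Proof.* 1) Use 2.2(2), after appending a blank step so that the given tower covers $C$.

2) Use the one-step tower $(A,C,a)$.

3) Let $\bar D^0$ have base $B_0$ and a top including $C_0$. We may assume that its last step is blank. We construct a $\le$-increasing continuous sequence of towers $\bar D^\zeta$, and increasing embeddings $g_\zeta$ of $C_\zeta$ into their tops. We require that $g_0$ is the identity and that $g_\zeta[B_\zeta]$ is the base of $\bar D^\zeta$.

At a successor step, extend $g_\zeta$ to $C_{\zeta+1}$. By the hypothesis, we can compose with an automorphism fixing $g_\zeta[C_\zeta]$ so that the image of $B_{\zeta+1}$ respects $\bar D^\zeta$. Take a witnessing tower and enlarge its top to include the image of $C_{\zeta+1}$. At limits take unions. In the end $g_\delta[B_\delta]$ respects $\bar D^0$, and $g_\delta$ fixes $C_0$.

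4) We first note:

$\odot$ Let $\mathcal T$ be a dense class of triples, closed under isomorphism. For small $A\le C$ there is a tower with base $A$, all steps in $\mathcal T$, and top including $C$.

[Why? By 0.4(2), every basic type over every small model is realized by a member of $\mathcal T$. So we can build such a tower satisfying the hypothesis of 0.4(3). Its top is universal over $A$, and we move it by an automorphism over $A$.]

Let $\bar C$ be a tower of dominated triples as in $\odot$. Suppose that $B$ respects it, as witnessed by $\bar D$. By domination, $C_{\xi+1}\perp_{C_\xi}D_\xi$ for every $\xi$. Hence $C\perp_AB$ by (3) and (1).

If $B\perp_AC$, then some conjugate of $B$ over $C$ respects $\bar C$. This gives symmetry. By 2.2(3), some conjugate of any given $B$ over $A$ respects $\bar C$. This gives existence.

5) Call $(A,B,b)$ *reduced* if $B\cap A'=A$ whenever $(A,B,b)\le(A',B',b)$. Reduced triples are dense. Otherwise there is an increasing continuous sequence $(A_i,B_i,b)$, $i<\kappa$, with $B_i\cap A_{i+1}\ne A_i$ for all $i$. But $B_i\cap\bigcup_jA_j=A_i$ for almost all $i$.

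Now let $\bar C$ be a tower of reduced triples as in $\odot$. We may assume that some $\bar D\ge\bar C$ has base $B$. Then $D_\xi\cap C_{\xi+1}=C_\xi$ for all $\xi$, so $B\cap C=A$. $\square$

By symmetry, (3) applies in either direction; we call it *transitivity*. By (5), we may form free amalgams with actual inclusions, choosing new elements outside any given set.

## §4 Rows and strips

For $M\in K_\kappa$, write $\mathbf B\perp_{\mathbf A}M$ if, for almost all $i$, we have $B_i\perp_{A_i}C$ for every small $C$ with $A_i\le C\le M$.

**4.1 Definition.** A *row* of height $\alpha<\kappa^+$ is a continuous chain $\langle M^\beta:\beta\le\alpha\rangle$ of big models such that:

- (a) $\mathbf M^{\beta+1}$ is brimmed over $\mathbf M^\beta$;
- (b) $\mathbf M^{\beta+1}\perp_{\mathbf M^\beta}M^\beta$;
- (c) each $M^\beta$ with $\beta$ non-limit is equipped with a well-ordering.

Transitivity gives $\mathbf M^\gamma\perp_{\mathbf M^\beta}M^\beta$ for $\beta<\gamma$. To see this at level $i$, extend a given small $C\le M^\beta$ to a continuous chain of small $C^\xi\le M^\xi$ including $M^\xi_i$, and apply 3.2(3).

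The same argument applies to the union $M^\delta$ of an end-extending sequence of rows, and it follows that $M^\delta$ is big. Indeed, a basic type $p$ over $M_i^\delta$ does not fork over some $M_i^\beta$ with $\beta\in u_i^\delta$. By 3.2(2), any realization of $p{\restriction}M_i^\beta$ in $M^\beta$ realizes $p$. So rows have limits.

**4.2 Definition.** Fix a continuous chain $\langle P_\xi:\xi<\kappa\rangle$ of small models with $P_{\xi+1}$ brimmed over $P_\xi$. Put
$$o_\beta(i)=\mathrm{otp}(u_i^\beta),\qquad \mathbf P^\beta=\langle P_{o_\beta(i)}:i<\kappa\rangle.$$

Suppose that $B$ is small, well-ordered by $\prec$, and brimmed over $A$, and that $e:A\to P_\xi$ is an isomorphism. Choose an isomorphism $\Gamma(B,\prec,e):B\to P_{\xi+1}$ extending $e$. Well-ordered structures are rigid, so we can make this choice invariant under isomorphisms. Similarly choose isomorphisms from well-ordered small models onto $P_0$.

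Applying these choices recursively, with unions at limits, assigns to each row increasing isomorphisms $\mathbf e^\beta_M:\mathbf M^\beta\to\mathbf P^\beta$. A germ of maps is *traced* if it is a finite composition of germs
$$\mathbf e_N^\beta\circ g\circ(\mathbf e_M^\alpha)^{-1},$$
where $g:M^\alpha\to N^\beta$ is an embedding between members of rows.

**4.3 Claim.** There is a function $\Phi$ with the following property. For every traced $\boldsymbol\pi:\mathbf P^\alpha\to\mathbf P^\beta$ there is $s:\kappa\to H(\kappa)$ such that $\Phi(s{\restriction}i)=(\pi_i,o_\beta(i))$ for almost all $i$.

*Proof.* For a single factor, encode the two rows, their index sets, their well-orderings and $g$ in a relational structure $\mathfrak A$ with universe $\kappa$. Let $s(j)=\mathfrak A{\restriction}j$.

For almost all $i$, the sequence $s{\restriction}i$ determines, up to isomorphism, the two chains at level $i$ with their well-orderings and the restriction of $g$. By the invariance of $\Gamma$, these determine $\pi_i$ and $o_\beta(i)$. For a composition, let $s$ list finitely many such structures. $\square$

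**4.4 Claim.** Assume:

- (a) $\langle M^\beta:\beta\le\alpha\rangle$ is a row, and $M=M^\alpha$;
- (b) $\mathbf E$ is a free amalgam of $\mathbf P^{\alpha+1}$ and $\mathbf D$ over $\mathbf P^\alpha$;
- (c) $\mathbf s:\mathbf D\to M$ is a germ of embeddings extending $(\mathbf e^\alpha_M)^{-1}$.

Then the row can be extended by a model $N=M^{\alpha+1}$ for which there is $\mathbf s':\mathbf E\to N$ such that
$$\mathbf s'\supseteq\mathbf s\cup(\mathbf e_M^{\alpha+1})^{-1},\qquad \mathbf s'[\mathbf E]\perp_{\mathbf s[\mathbf D]}M.$$

*Proof.* We build an increasing continuous function $k$ and a $\preceq$-increasing continuous sequence of towers $\bar N_i$. The base of $\bar N_i$ is $M_{k(i)}$. Its top $N_i$ has an ordinal $<\kappa$ as universe, which provides the well-ordering. As before, we write the embeddings of the $M_{k(i)}$ as inclusions.

At step $i$ we first choose $k(i+1)$ and a free amalgam $F$ of $N_i$ and $M_{k(i+1)}$ over $M_{k(i)}$. Suppose that $k(i)=i$, that $N_i$ is brimmed over $M_i$, and that (b), (c) hold at $i$. Then:

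- identify $N_i$ with $P_i^{\alpha+1}$ by $\Gamma(N_i,<,e^\alpha_i)$, and $D_i$ with $s_i[D_i]$;
- choose $M_{k(i+1)}$ including $D_i$;
- let $F$ be a free amalgam of $E_i$ and $M_{k(i+1)}$ over $D_i$.

By transitivity, $F$ is as required. For other $i$, take any free amalgam.

By symmetry and the definition of $\perp$, the model $M_{k(i+1)}$ respects $\bar N_i$. Start $\bar N_{i+1}$ with a witnessing tower. Append a blank step to a universal extension of a model including $F$ and the witness. Then append $\lambda$ further steps, so that every basic type over every model of the witness has its non-forking extension realized $\lambda$ times.

For limit $i$, local character shows that $\bar N_i$ satisfies the hypothesis of 0.4(3). Hence $N_i$ is brimmed over $M_{k(i)}$. So the special step is taken for almost all $i$, and it defines $s_i'$. The union $N$ is big. Both independence requirements follow by transitivity from $M_{k(j+1)}\perp_{M_{k(j)}}N_j$. $\square$

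**4.5 Definition.**

1. A *strip from $\alpha$* is a continuous chain $\mathbf Q=\langle\mathbf Q^\beta:\alpha\le\beta<\kappa^+\rangle$ of germs of small models. For example, $\mathbf P$ is a strip from $0$.
2. For a strip $\mathbf R$ from $\alpha'\ge\alpha$, let $\mathbf Q\sqsubseteq\mathbf R$ mean that for every $\beta\ge\alpha'$,
$$\mathbf Q^\beta\le\mathbf R^\beta\quad\text{and}\quad \mathbf Q^{\beta+1}\perp_{\mathbf Q^\beta}\mathbf R^\beta\ \text{ in }\mathbf R^{\beta+1}.$$
3. $\mathbf Q$ is *uniform* if there is an array $\langle Q_{i,\xi}:i,\xi<\kappa\rangle$ such that $\mathbf Q^\beta=\langle Q_{i,o_\beta(i)}:i<\kappa\rangle$ for every $\beta\ge\alpha$.

**4.6 Observation.**

1. $\sqsubseteq$ is transitive. The termwise union of a $\sqsubseteq$-increasing continuous sequence of length $<\kappa^+$ is an upper bound. It is uniform if all terms are.
2. Let $\mathbf Q$ be a strip from $\alpha$, and $\mathbf E$ a free amalgam of $\mathbf Q^{\alpha+1}$ and $\mathbf D$ over $\mathbf Q^\alpha$. After renaming new elements, there is a strip $\mathbf R\sqsupseteq\mathbf Q$ from $\alpha$ beginning with $\mathbf D,\mathbf E$. It can be taken uniform if $\mathbf Q$ is.

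*Proof.* 1) Use transitivity of $\perp$. For uniformity, take the union over $\gamma\in u_i^\delta$ of the $(i,\xi)$-entries of the arrays.

2) Let $\mathbf R^{\beta+1}$ be a free amalgam of $\mathbf Q^{\beta+1}$ and $\mathbf R^\beta$ over $\mathbf Q^\beta$, and take unions at limits.

In the uniform case, carry out this recursion on $Q_{i,\xi}$ for $\xi\ge o_\alpha(i)$, for as long as these entries form a continuous chain. For each $\beta$, the recursion reaches $o_\beta(i)$ for almost all $i$. $\square$

Given germs $\mathbf E^0,\mathbf E^1$ and $\rho\in{}^\kappa2$, write $\mathbf E^\rho=\langle E_i^{\rho(i)}:i<\kappa\rangle$.

**4.7 Claim.** Assume:

- (a) $2^\lambda<2^\kappa$;
- (b) $\mathbf R\sqsupseteq\mathbf P$ is a strip from $\alpha$, with $\mathbf R^\alpha=\mathbf D$ and $\mathbf R^{\alpha+1}=\mathbf E^0$;
- (c) $\mathbf E^1$ is an amalgam of $\mathbf P^{\alpha+1}$ and $\mathbf D$ which is not equivalent to $\mathbf E^0$ (at almost all $i$);
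- (d) $\mathbf R$ is uniform, or $2^\kappa>\kappa^+$.

Then there is $\rho$ such that no $\beta>\alpha$ and traced $\boldsymbol\pi:\mathbf P^{\alpha+1}\to\mathbf P^\beta$ satisfy
$$\mathbf{tp}(\mathbf P^{\alpha+1},\mathbf D,\mathbf E^\rho)=\mathbf{tp}(\boldsymbol\pi(\mathbf P^{\alpha+1}),\mathbf D,\mathbf R^\beta).\tag{$\dagger$}$$

*Proof.* Fix representatives of the germs. Let $c_\beta(s{\restriction}i)=1$ if $\Phi(s{\restriction}i)=(\pi,\xi)$ and
$$\mathbf{tp}(P_i^{\alpha+1},D_i,E^1_i)=\mathbf{tp}(\pi(P_i^{\alpha+1}),D_i,R_i^\beta).$$
Otherwise let it be $0$. If $(\dagger)$ holds, then 4.3 gives $s$ with $c_\beta(s{\restriction}i)=\rho(i)$ for almost all $i$. So it suffices that $\rho$ evade every $c_\beta$.

If $2^\kappa>\kappa^+$, then $(\kappa^+)^\lambda=\kappa^+\cdot2^\lambda<2^\kappa$, and 0.5(1) applies. If $\mathbf R$ is uniform, replace $R^\beta_i$ by $R_{i,\xi}$ in the definition. Then a single colouring serves for all $\beta$. $\square$

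## §5 Density of uniqueness triples

**5.1 Definition.** A free amalgam $E$ of $B,C$ over $A$ *decides $B$* if, for every small $C'\ge C$, all free amalgams $E'$ of $E,C'$ over $C$ give the same $\mathbf{tp}(B,C',E')$.

**5.2 Theorem.** Assume $2^\lambda<2^\kappa<2^{\kappa^+}$ and that the dominated triples are dense. If some small $B,C$ have two inequivalent free amalgams over some $A$, then the conclusion of 0.1 holds.

*Proof.* By existence and transitivity, inequivalent free amalgams extend to inequivalent free amalgams of any larger $B,C$. So by categoricity and 0.4(1), they exist whenever $B$ and $C$ are brimmed over $A$. We apply 1.3 in each of two cases.

**Case A: some free amalgam of $B,C$ over $A$ decides $B$, with $B$ brimmed over $A$.**

By transitivity, deciding persists when $C$ is enlarged freely. So we may assume that $C$ too is brimmed over $A$. Let $\mathbb P$ consist of the rows, ordered by end-extension, with $M_p$ the last model of $p$. This is a construction framework by 4.1 and 4.4.

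Let $p$ have height $\alpha$ and last model $M$. Identify $(A,C)$ with $(P_i^\alpha,P_i^{\alpha+1})$. We obtain $\mathbf D$ and inequivalent free amalgams $\mathbf E^0,\mathbf E^1$ of $\mathbf D,\mathbf P^{\alpha+1}$ over $\mathbf P^\alpha$, where $\mathbf E^0$ decides $\mathbf D$.

Choose a uniform $\mathbf R\sqsupseteq\mathbf P$ beginning with $\mathbf D,\mathbf E^0$, and choose $\rho$ by 4.7. Extend $(\mathbf e^\alpha_M)^{-1}$ to $\mathbf s:\mathbf D\to M$. Apply 4.4 to $\mathbf E^0$ and to $\mathbf E^\rho$. This gives rows $p^0,p^1$ with embeddings $\mathbf s^0,\mathbf s^1$. Let $N$ be the last model of $p^1$.

Let $\langle Z^\gamma:\gamma\le\beta\rangle$ extend $p^0$. Then
$$\mathbf Z^\beta\perp_{\mathbf Z^{\alpha+1}}\mathbf s^0[\mathbf E^0],\qquad \mathbf P^\beta\perp_{\mathbf P^{\alpha+1}}\mathbf E^0\ \text{ in }\mathbf R^\beta.$$
Since $\mathbf E^0$ decides $\mathbf D$, the pair $(\mathbf P^\beta,\mathbf D)$ in $\mathbf R^\beta$ is equivalent to its image in $Z^\beta$ under $(\mathbf e_Z^\beta)^{-1}$ and $\mathbf s$.

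An embedding $g:N\to Z^\beta$ over $M$ would therefore give $(\dagger)$ for
$$\boldsymbol\pi=\mathbf e^\beta_Z\circ g\circ(\mathbf e_N^{\alpha+1})^{-1}.$$
So $(p^0,p^1,N)$ is a coding.

For portability, let $x,y,f,q$ be as in 1.2(3). Choose $\delta$ with $x_\delta\ge q$, $y_\delta\ge p^0$ and $f[M_{y_\delta}]=M_{x_\delta}$. The new part of any row extending $x_\delta$ can be copied along $f^{-1}$ to extend $y_\delta$. Hence $x_\delta$ itself omits $(N,f{\restriction}M)$.

**Case B: otherwise.**

*The framework.* A member of $\mathbb P$ is $p=(\langle M^\beta:\beta\le\alpha\rangle,\mathbf Q,\mathbf s)$, where:

- the first coordinate is a row, and $M_p=M^\alpha$;
- $\mathbf Q\sqsupseteq\mathbf P$ is a strip from $\alpha$, required to be uniform if $2^\kappa=\kappa^+$;
- $\mathbf s:\mathbf Q^\alpha\to M^\alpha$ is a germ of embeddings extending $(\mathbf e^\alpha_M)^{-1}$.

Let $p\le p'$ mean that the row of $p'$ end-extends that of $p$, that $\mathbf Q\sqsubseteq\mathbf Q'$ and $\mathbf s\subseteq\mathbf s'$, and that for $\alpha\le\beta<\alpha'$,
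$$\mathbf s'[\mathbf Q^\beta]\le M^\beta,\qquad \mathbf s'[\mathbf Q^{\beta+1}]\perp_{\mathbf s'[\mathbf Q^\beta]}M^\beta.\tag{$\ddagger$}$$

This relation is transitive by 3.2. For limits, take the limit of the rows and the unions of the strips and of the embeddings, using 4.6(1). The union of the embeddings has the right domain because the strips are continuous. Each instance of $(\ddagger)$ is inherited from a later term of the sequence. Finally, 4.4 applied to $\mathbf Q^\alpha,\mathbf Q^{\alpha+1}$ gives an extension of height $\alpha+1$. So $\mathbb P$ is a construction framework.

*The coding.* Fix $p$ as above and put $M=M^\alpha$. By the case assumption, $\mathbf Q^{\alpha+1}$ does not decide $\mathbf P^{\alpha+1}$. So there are $\mathbf D\ge\mathbf Q^\alpha$ and free amalgams $\mathbf E^0,\mathbf E^1$ of $\mathbf Q^{\alpha+1},\mathbf D$ over $\mathbf Q^\alpha$ that give different types of $\mathbf P^{\alpha+1}$ over $\mathbf D$. Extend $\mathbf s$ to $\mathbf s^+:\mathbf D\to M$.

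By 4.6(2), choose $\mathbf R\sqsupseteq\mathbf Q$ beginning with $\mathbf D,\mathbf E^0$. Let $p^0$ have the row of $p$, the strip $\mathbf R$ and the embedding $\mathbf s^+$. Choose $\rho$ by 4.7. Make the same construction with $\mathbf E^\rho$ in place of $\mathbf E^0$, and extend the result by one step. This gives $p^1$, with last model $N$ and an embedding
$$\mathbf s^1:\mathbf E^\rho\to N,\qquad \mathbf s^1\supseteq\mathbf s^+\cup(\mathbf e_N^{\alpha+1})^{-1}.$$

Suppose that $r\ge p^0$ has last model $Z^\beta$, with $\beta>\alpha$, and that $g:N\to Z^\beta$ is an embedding over $M$. Put $\boldsymbol\pi=\mathbf e_Z^\beta\circ g\circ(\mathbf e_N^{\alpha+1})^{-1}$. Then $g\circ\mathbf s^1$ agrees with $\mathbf s_r$ on $\mathbf D$, and with $\mathbf s_r\circ\boldsymbol\pi$ on $\mathbf P^{\alpha+1}$. This gives $(\dagger)$, a contradiction. So $(p^0,p^1,N)$ is a coding.

*Portability.* We may assume $2^\kappa>\kappa^+$. Let $x,y,f,q$ be as in 1.2(3). Write $X^\beta$ and $Y^\beta$ for the members of the rows along $x$ and $y$. Let $q$ have height $\gamma$ and strip $\mathbf U$. We shall use the branch $x$ itself as the next strip.

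The later members of $x$ give increasing embeddings $\mathbf v^\beta:\mathbf U^\beta\to X^\beta$, for $\beta\ge\gamma$, which satisfy $(\ddagger)$. Choose a continuous chain of germs of small models $\mathbf T^\beta\le X^\beta$ such that
$$\mathbf v^\beta[\mathbf U^\beta]\le\mathbf T^\beta,\qquad f[\mathbf s^+[\mathbf D]]\le\mathbf T^\gamma.$$
By $(\ddagger)$ and 3.2(5), we can copy this chain to a strip $\mathbf U'\sqsupseteq\mathbf U$, with increasing isomorphisms $\mathbf t^\beta:\mathbf U'^\beta\to\mathbf T^\beta$ extending $\mathbf v^\beta$. Let $r$ have the row of $q$, the strip $\mathbf U'$ and the embedding $\mathbf t^\gamma$. Then $r\ge q$.

Suppose that $r'\ge r$ has last model $Z^\beta$, and that $g:N\to Z^\beta$ extends $f{\restriction}M$. The isomorphism
$$\mathbf h=\mathbf t^\beta\circ\mathbf s_{r'}^{-1}:\ \mathbf s_{r'}[\mathbf U'^\beta]\to\mathbf T^\beta$$
is the identity on $\mathbf T^\gamma$. On $\mathbf Z^\beta$ it equals $(\mathbf e^\beta_X)^{-1}\circ\mathbf e_Z^\beta$.

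Choose a member $p'\ge p^0$ of $y$, of height $\beta'>\alpha$, with $f^{-1}[X^\beta]\le Y^{\beta'}$. The germ
$$\boldsymbol\pi=\big(\mathbf e_Y^{\beta'}\circ f^{-1}\circ(\mathbf e^\beta_X)^{-1}\big)\circ\big(\mathbf e_Z^\beta\circ g\circ(\mathbf e_N^{\alpha+1})^{-1}\big)$$
is traced. Now apply $\mathbf s^1$, $g$, $\mathbf h$ and $f^{-1}$, in this order, to the pair $(\mathbf P^{\alpha+1},\mathbf D)$ in $\mathbf E^\rho$. Each step preserves the equivalence class of the amalgam. The result is the image under $\mathbf s_{p'}$ of the pair $(\boldsymbol\pi(\mathbf P^{\alpha+1}),\mathbf D)$ in $\mathbf R^{\beta'}$.

This again gives $(\dagger)$, a contradiction. So $r$ omits $(N,f{\restriction}M)$, and 1.3 applies. $\square$

**5.3 Proof of 0.1.** Suppose the conclusion fails. By 0.6 and 2.3, the dominated triples are dense. By 5.2, any two free amalgams of the same models over the same base are equivalent. So every dominated triple is a uniqueness triple, contrary to 0.1(b). $\square$

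## §6 The combinatorial argument

**6.1 Proof of 1.3.** Let $M\le M_q$ be in $K_\kappa$. Call $q$ *settled over $M$* if there is no pair $(N,f)$, with $f$ onto $M$, that is realized by one extension of $q$ and omitted by another.

In both cases below we build $\langle p_\eta:\eta\in{}^{\kappa^+>}2\rangle$, increasing and continuous along each path, with models that are not eventually constant. For $x\in{}^{\kappa^+}2$, write $M_x$ for the model of the corresponding branch.

**Case 1: for some $p$ and $M\le M_p$, no extension of $p$ is settled over $M$.**

Start with $p$. At each node $\eta$, choose a pair $(N,f)$ with $f$ onto $M$, and extensions $p_{\eta^\frown1}$ realizing it and $p_{\eta^\frown0}$ omitting it.

An embedding of $N$ into the model of a branch has its range inside the model of a member of that branch. So the $M_x$ are pairwise non-isomorphic over $M$. A model of cardinality $\kappa^+$ admits at most $(\kappa^+)^\kappa=2^\kappa$ embeddings of $M$. Hence each isomorphism class contains at most $2^\kappa<2^{\kappa^+}$ of the $M_x$, and we are done.

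**Case 2: settled extensions always exist.**

At a node $\eta$ of limit length, choose a coding $(p^0_\eta,p^1_\eta,N_\eta)$ at $p_\eta$, portable if $2^\kappa>\kappa^+$. Put $p_{\eta^\frown1}=p^1_\eta$. Let $p_{\eta^\frown0}\ge p^0_\eta$ be settled over $M_{p_\eta}$. At the other nodes, enlarge the model.

If $2^\kappa=\kappa^+$, we also use the other nodes for bookkeeping. Up to isomorphism there are only $\kappa^+$ pairs $(N,f)$ with $f$ onto a given model. Along each path we consider every such pair, over every earlier model, unboundedly often. Each time we realize the pair if some extension does.

Identify the universes coherently with ordinals. For $\eta,\nu$ of the same limit length and an isomorphism $g:M_{p_\nu}\to M_{p_\eta}$, define
$$c(\eta,\nu,g)=1\iff\text{some extension of }p_{\eta^\frown0}\text{ realizes }(N_\nu,g).$$
In all other cases let the value be $0$. We claim:

$\odot$ Let $f:M_y\to M_x$ be an isomorphism, and let $\delta$ be a limit ordinal with $x(\delta)=0$. Put $\eta=x{\restriction}\delta$, $\nu=y{\restriction}\delta$ and $g=f{\restriction}M_{p_\nu}$. If $g$ is onto $M_{p_\eta}$, then $c(\eta,\nu,g)=y(\delta)$.

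If $y(\delta)=1$, then $N_\nu$ embeds into $M_y$ over $M_{p_\nu}$. Composing with $f$ shows that a member of the branch $x$ realizes $(N_\nu,g)$. So $c(\eta,\nu,g)=1$.

Now suppose that $y(\delta)=0$ but $c(\eta,\nu,g)=1$. Since $p_{\eta^\frown0}$ is settled, none of its extensions omits $(N_\nu,g)$. If the coding is portable, this is a contradiction. If $2^\kappa=\kappa^+$, the bookkeeping ensures that $g$ extends to an embedding of $N_\nu$ into $M_x$. Composing with $f^{-1}$ embeds $N_\nu$ into $M_y$ over $M_{p_\nu}$, contrary to the choice of $p^0_\nu$. This proves $\odot$.

Regard $c$ as a colouring on $\kappa^+$, applied to the sequence of triples $(x(\alpha),y(\alpha),f(\alpha))$. By 0.5(2), there are a partition $\langle S_j:j<\kappa^+\rangle$ of $\kappa^+$ and functions $\rho_j$ evading $c$ on $S_j$. For $X\subseteq\kappa^+$, let $x_X$ agree with $\rho_j$ on $S_j$ when $j\in X$, and let it be zero on the other pieces.

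Suppose that $j\in Y\setminus X$ and that $f:M_{x_Y}\to M_{x_X}$ is an isomorphism. For a club of $\delta$, both models at stage $\delta$ have universe $\delta$, and $f$ maps one onto the other. For every $\delta\in S_j$ in this club, $\odot$ gives
$$c(x_X{\restriction}\delta,x_Y{\restriction}\delta,f{\restriction}\delta)=x_Y(\delta)=\rho_j(\delta).$$
This contradicts the choice of $\rho_j$. Hence the $2^{\kappa^+}$ models $M_{x_X}$ are pairwise non-isomorphic. $\square$

## References

- [BJ] A. M. Brodsky and A. Jarden, *Density of uniqueness triples from the diamond axiom*, arXiv:1804.10952.
- [BV] W. Boney and S. Vasey, *Good frames in the Hart–Shelah example*, arXiv:1607.03885.
- [DS] K. Devlin and S. Shelah, *A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$*, Israel J. Math. 29 (1978).
- [GS] M. Gitik and S. Shelah, *Less saturated ideals*, Proc. Amer. Math. Soc. 125 (1997).
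- [JP] T. Jech and K. Prikry, *On ideals of sets and the power set operation*, Bull. Amer. Math. Soc. 82 (1976), 593–595.
- [JS1] A. Jarden and S. Shelah, *Non-forking frames in abstract elementary classes*, Ann. Pure Appl. Logic 164 (2013).
- [JS2] A. Jarden and S. Shelah, *Weakening the local character*, arXiv:1105.3674.
- [Sh:f] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.
- [Sh88r], [Sh600], [Sh705] S. Shelah, Chapters I, II and III of *Classification Theory for Abstract Elementary Classes*, College Publications, 2009.
- [Sh838] S. Shelah, *Non-structure in $\lambda^{++}$ using instances of WGCH*, arXiv:0808.3020.
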